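# Matrix-valued Heckman–Opdam polynomials for multiplicity free systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected semisimple group, $H\subseteq G$ a connected reductive subgroup and $P\subseteq H$ a parabolic subgroup such that $G/P$ is spherical. We give a closed formula for the recurrence relations of the matrix spherical functions whose type is a character of $P$. The formula is read off from the spherical roots and the extended weight monoid of $G/P$.

We then show that the constants in this formula can be varied continuously. This places the matrix-valued orthogonal polynomials of all such triples in families with real parameters, in any number of variables and whether or not $(G,H)$ is symmetric. The deformed polynomials are orthogonal on the compact double coset space, and their norms are products of Gamma functions. The whole commutative algebra of invariant differential operators deforms with them, and they are connected by shift operators.

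## 1. Introduction

### 1.1. Context

The zonal spherical functions of a compact symmetric space depend only on a root system and on a few integers, the root multiplicities. Heckman and Opdam showed that these integers can be replaced by real parameters. The orthogonality, the commuting differential operators and the product formulas for the norms all survive, and shift operators relate different values of the parameters [HS].

Spherical functions of a non-trivial type lead to matrix-valued orthogonal polynomials when the type induces without multiplicities. This was developed in rank one by Heckman and van Pruijssen [HvP], and in higher rank by van Pruijssen [vP1] and by Koelink, van Pruijssen and Román [KvPR]. Pezzini and van Pruijssen [PvP] obtained the labels of the polynomials from the extended weight monoid. They constructed the polynomials for all strictly indecomposable multiplicity free systems whose biinvariant functions form a polynomial algebra. These families are counterparts of the Heckman–Opdam polynomials for the geometric parameters only.

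Deformations have been found in one variable for particular pairs, by Koelink, de los Ríos and Román [KRR] and by van Pruijssen and Román [vPR]. They start from an explicit weight and a differential operator, and [vPR] asks whether the whole algebra of differential operators can be deformed. In several variables, deformation is the motivation for the work of Koelink and Liu on type $BC_2$ [KL]. Van Pruijssen [vP2] obtained vector-valued families with parameters from the non-symmetric Heckman–Opdam polynomials, with sizes bounded by the order of the Weyl group.

Here we construct a deformation for every multiplicity free system and all of its types. We first compute the recurrence relations and deform them. The differential operators and the measure are derived afterwards.

### 1.2. Results

Let $(G,H,P)$ be a *multiplicity free system*, that is, a triple as in the abstract. Its spherical functions $\Phi_\xi$ are labelled by the extended weight monoid $\widetilde\Gamma$ of $G/P$. Those of type $\chi$ form a basis of a module $E^\chi$ over $E^0=\mathbb C[G]^{H\times H}$, and their labels form the *$\chi$-well* $\Gamma_\chi\subseteq\widetilde\Gamma$.

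The complex span $\mathfrak a$ of $\widetilde\Gamma$ carries the little Weyl group $W$ of $G/P$, a root system $R$ and a vector $\rho$. In Definition 3.3 we attach at most two affine functions on $\mathfrak a$ to each color of $G/P$. Their $W$-translates form a finite family $\Theta=\Theta^+\sqcup\Theta^-$.

Our **first main result** is Theorem 6.1, a formula of Gindikin–Karpelevich type. For $\eta\in\Gamma_0$, the coefficient of $\Phi_{\xi+\eta}$ in $\Phi_\eta\Phi_\xi$ is a constant multiple of
$$\prod_{\theta\in\Theta^+}\frac{\Gamma(\theta(z+\eta))}{\Gamma(\theta(z))}\ \prod_{\alpha\in R^+}\frac{\Gamma(\alpha^\vee(z))}{\Gamma(\alpha^\vee(z+\eta))},\qquad z=\rho+\xi .$$

Our **second main result** is Theorem 7.2, which gives all the other coefficients. The algebra $E^0$ has a basis whose elements act on all the modules $E^\chi$ by explicit difference operators, written as sums over folded paths.

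Our **third main result** is Theorem 9.1. Add a real constant $k_o$ to the functions in each $W$-orbit $o\subseteq\Theta$, and call the new functions $\theta^k$. For $k$ in an explicit open convex set containing $0$, the deformed recurrence relations define an $E^0$-module with basis $\Phi^k_\xi$, $\xi\in\Gamma_\chi$. This basis diagonalizes an action of $\mathbb C[\mathfrak a]^W$ by differential operators. It is orthogonal for a positive matrix measure on the compact double coset space, and the squared norms are the inverse values of
$$d_k(z)=\prod_{\alpha\in R^+}\alpha^\vee(z)\cdot\frac{\prod_{\theta\in\Theta^+}\Gamma(\theta^k(z))}{\prod_{\theta\in\Theta^-}\Gamma(1-\theta^k(z))}.\tag{1.1}$$
Each parameter has a raising and a lowering shift operator. We do not obtain a closed formula for the measure itself when $k\ne0$.

The proofs do not use the classification of multiplicity free systems. The list of spherical roots is used once, in Lemma 3.2.

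Several ideas come from earlier work. For multiplicity free vector spaces, Knop [Kn3, Kn4] used the Weyl translates of the coordinates of the weight monoid to construct commuting difference operators with parameters, and his virtual dimension has the shape (1.1). Weyl translates of colors also govern Sakellaridis' formula for $p$-adic spherical functions [Sa]. Gindikin and Goodman [GG] factored the dimension formula for a class of spherical spaces as a step towards a $c$-function. For $\mathrm{SL}(2)^3/\mathrm{SL}(2)$ a scalar deformation is due to Arthamonov and Shakirov [AS]. The algebra of Section 7 and its degree function are modelled on quantized Coulomb branches [BFN, We]. Residue conditions like those of Section 4 go back to [GKV], and the paths are the billiard paths of [KM].

## 2. Notations

All groups are complex. We fix Borel subgroups of $G$ and $H$, and we assume that $P$ contains the opposite Borel subgroup of $H$. Irreducible modules are denoted by $V_\lambda$ and $V_{H,\chi}$, and the half sums of positive roots by $\rho_G$ and $\rho_H$. Scalar products of weights come from the Killing form of $G$.

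We fix a maximal compact subgroup $G_c\subseteq G$ such that $H_c=H\cap G_c$ is maximal compact in $H$. All $G$-modules carry $G_c$-invariant inner products. For $f\in E^0$, let $f^*\in E^0$ be the function that equals the complex conjugate of $f$ on $G_c$.

We write $\mathbb N=\mathbb Z_{\ge0}$, $n_+=\max(n,0)$ and $(x)_n=\Gamma(x+n)/\Gamma(x)$ for $n\in\mathbb Z$. The linear part of an affine function $\psi$ is $\bar\psi$. The degree of a rational function is the degree of its numerator minus that of its denominator. *General* means outside a proper Zariski closed subset.

## 3. Spherical varieties

The monoid $\widetilde\Gamma$ consists of the pairs $\xi=(\lambda_\xi,-\chi_\xi)$ such that $\chi_\xi$ is a dominant character of $P$ and $V_{H,\chi_\xi}$ occurs in $V_{\lambda_\xi}$. It then occurs once. Put
$$\Lambda=\mathbb Z\widetilde\Gamma,\qquad \mathfrak a=\Lambda\otimes\mathbb C,\qquad \Xi=\{\xi\in\Lambda:\chi_\xi=0\},\qquad \Gamma_\chi=\{\xi\in\widetilde\Gamma:\chi_\xi=\chi\}.$$
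Thus $\Xi$ is the weight lattice of $G/P$, and $\Gamma_0$ is the weight monoid of $G/H$. The latter is stable under passing to the dual weight, $\eta\mapsto\eta^*$.

Let $P_0$ be the common kernel of the characters of $P$. The variety $\widetilde X=G/P_0$ is quasi-affine and spherical under $G\times P/P_0$. Its coordinate ring is a direct sum of irreducible modules $\mathbb C[\widetilde X]_\xi$, $\xi\in\widetilde\Gamma$. We use the following known facts.

**(A)** The monoid $\widetilde\Gamma$ is freely generated by elements $\xi_D$ indexed by the colors $D$ of $G/P$. The weight $\lambda_{\xi_D}$ is a positive multiple of the sum of the fundamental weights of the simple roots that move $D$. The dual basis $\ell_D$ takes the values of the Cartan pairing on the set $\Sigma\subseteq\Xi$ of spherical roots [PvP, 5.2, 5.3, 6.1].

**(B)** Write $\mu\le\nu$ if $\nu-\mu\in\mathbb Q_{\ge0}\Sigma$. The product $\mathbb C[\widetilde X]_\xi\,\mathbb C[\widetilde X]_\eta$ only involves summands with label $\le\xi+\eta$. The rational linear forms on $\Xi$ that are $\le0$ on $\Sigma$ correspond bijectively to the $G$-invariant valuations of $G/P$ [Ti, Chapter 4].

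**(C)** The spherical roots are primitive in $\Lambda$ and are non-negative combinations of simple roots of $G$. The reflections $s_\sigma\xi=\xi-\sigma^\vee(\xi)\sigma$, where $\sigma^\vee(\xi)=2(\lambda_\xi,\sigma)/(\sigma,\sigma)$, generate a finite group $W$ that preserves $\Lambda$. The set $R=W\Sigma$ is a root system with base $\Sigma$ [Br, Kn1]. In particular the elements of $\widetilde\Gamma$ are dominant for $R$.

**(D)** Let $\rho$ be the orthogonal projection of $(\rho_G,0)$ to $\mathfrak a$. There is an isomorphism $p\mapsto\partial_p$ from $\mathbb C[\mathfrak a]^W$ onto the algebra of invariant differential operators on $\widetilde X$, such that $\partial_p$ acts on $\mathbb C[\widetilde X]_\xi$ by $p(\rho+\xi)$ [Kn2]. Note that $\sigma^\vee(\rho)=2(\rho_G,\sigma)/(\sigma,\sigma)>0$.

The variety $G/P$ is not affine in general, and $\Gamma_0$ may span a small part of $\Xi$. The next lemma makes up for this.

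**3.1. Lemma.** *A rational linear form $v$ on $\Xi$ with $v\le0$ on $\Sigma$ and $v\ge0$ on $\Gamma_0$ is zero.*

*Proof.* For $\eta\in\Gamma_0$ the constants occur in $\mathbb C[\widetilde X]_\eta\,\mathbb C[\widetilde X]_{\eta^*}$, so $\eta+\eta^*\ge0$. Hence $v$ vanishes on $\Gamma_0$. By (B), $v$ is an invariant valuation of $G/P$. Its restriction to the affine variety $G/H$ is trivial, since $\Gamma_0$ generates the weight lattice of $G/H$. The map $G/P\to G/H$ is proper, so $v$ has a center on $G/P$. This center is $G$-stable, whence $v=0$. ∎

We call a color $D$ *essential* if $\ell_D$ is non-zero on $\Xi$. By Lemma 3.1 this means that $\ell_D(\sigma)>0$ for some $\sigma\in\Sigma$. Let $n_D$ be the number of positive roots $\beta$ of $G$ for which $\xi\mapsto(\lambda_\xi,\beta)$ is a non-zero multiple of $\ell_D$.

**3.2. Lemma.** *Let $\sigma\in\Sigma$ with $\ell_D(\sigma)>0$, and suppose that $\ell_D$ is proportional to a coroot of $R$. Then $\sigma^\vee=\ell_D$ or $\sigma^\vee=2\ell_D$. In the second case $\sigma^\vee(\rho)\ne1$ and $\sigma^\vee(\rho)\le n_D$.*

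*Proof.* The simple coroots lie in the cone dual to $\widetilde\Gamma$, and $\ell_D$ spans an extremal ray of this cone. So $\ell_D$ is a positive multiple of a simple coroot, which must be $\sigma^\vee$. The first claim follows from $\sigma^\vee(\sigma)=2$.

For $D'\ne D$ we have $\sigma^\vee(\xi_{D'})=0$. By (A), $D$ is therefore the only color moved by the simple roots in the support of $\sigma$. Let $n_\sigma$ be the number of positive roots spanned by this support and not orthogonal to $\sigma$. It follows that $n_D\ge n_\sigma$.

Every spherical root is an entry of the following table or the double of one, and in the first row a double occurs only for $n=1$ [Wa, Table 1]. The weights refer to the root system of the support.

| support | $\sigma$ | $\sigma^\vee(\rho)$ | $n_\sigma$ |
|---|---|---|---|
| $A_n$, $n\ge1$ | $\beta_1+\dots+\beta_n$ | $n$ | $2n-1$ |
| $B_n$, $n\ge2$ | $\varepsilon_1$ | $2n-1$ | $2n-1$ |
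| $B_3$ | $\omega_3$ | $6$ | $6$ |
| $C_n$, $n\ge3$ | $\varepsilon_1+\varepsilon_2$ | $2n-1$ | $4n-5$ |
| $D_n$, $n\ge2$ | $\varepsilon_1$ | $2n-2$ | $2n-2$ |
| $F_4$ | $\omega_4$ | $11$ | $15$ |
| $G_2$ | $2\beta_1+\beta_2$ | $5$ | $5$ |
| $G_2$ | $\beta_1+\beta_2$ | $4$ | $5$ |

This gives the inequality. Moreover, $\sigma^\vee(\rho)=1$ only if $\sigma$ is a simple root or a sum of two orthogonal simple roots. A simple root in $\Sigma$ moves two colors, which is excluded. For a sum of two orthogonal simple roots, the color they move takes the value $2$ on $\sigma$ [Lu, Section 2], so that $\sigma^\vee=\ell_D$. ∎

**3.3. Definition.** For an essential color $D$ put $x_D(z)=\ell_D(z-\rho)$ and $\theta_D=-x_D$. Put also
$$\theta'_D=\begin{cases}x_D+n_D+1&\text{if $\ell_D$ is not proportional to a coroot,}\\ x_D+\tfrac12(n_D+1)&\text{if $2\ell_D$ is a coroot.}\end{cases}$$
If $\ell_D$ is a coroot there is no $\theta_D'$. Let $\Theta$ be the union of the $W$-orbits of all these affine functions. Each orbit is taken once, except that $W\theta_D$ and $W\theta'_D$ always count as two orbits when $2\ell_D$ is a coroot.

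Lemma 3.2 shows that
$$\theta(0)>0\quad\text{whenever $\theta\in\Theta$ and $\bar\theta$ is proportional to a coroot.}\tag{3.1}$$

## 4. Difference operators

In this section $\Lambda$ may be any Euclidean lattice with a finite reflection group $W$, whose roots $R$ are taken primitive. We let $\Theta$ be any finite $W$-stable family of affine functions on $\mathfrak a$ with integral linear parts.

A *difference operator* is a finite sum $A=\sum_{\mu\in\Lambda}a_\mu T_\mu$, where $a_\mu\in\mathbb C(\mathfrak a)$ and $T_\mu p(z)=p(z+\mu)$. Its *support* is the set of $\mu$ with $a_\mu\ne0$, and its *degree* is $\max\deg a_\mu$. The leading terms cancel in a commutator, so
$$\deg[A,B]\le\deg A+\deg B-1.\tag{4.1}$$

The *walls* are the hyperplanes $Z_{\alpha,n}=\{\alpha^\vee=n\}$ with $\alpha\in R$ and $n\in\mathbb Z$. The *partner* of $\mu$ along $Z_{\alpha,n}$ is $\mu'=s_\alpha\mu-n\alpha$, so that $z+\mu'=s_\alpha(z+\mu)$ on the wall. Along any other irreducible hypersurface we put $\mu'=\mu$. The local ring at the generic point of a hypersurface $Z$ is denoted by $\mathcal O_Z$.

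**4.1. Lemma.** *Let $Z$ be an irreducible hypersurface and $F\subseteq\Lambda$ a finite set closed under taking partners. The tuples $(p(z+\mu))_{\mu\in F}$ with $p\in\mathbb C[\mathfrak a]^W$ generate the $\mathcal O_Z$-module of all $(u_\mu)\in\mathcal O_Z^F$ with $u_\mu=u_{\mu'}$ on $Z$. Hence $Ap\in\mathcal O_Z$ for all $p\in\mathbb C[\mathfrak a]^W$ if and only if*
$$\text{each $a_\mu$ has at most a simple pole along $Z$, and }a_\mu+a_{\mu'}\in\mathcal O_Z.\tag{4.2}$$

*Proof.* Suppose that $w(z+\mu)=z+\nu$ on $Z$ with $\mu\ne\nu$. Then $w\neq1$ and $(w-1)z$ is constant on $Z$. So $w=s_\alpha$ and $\alpha^\vee$ is constant on $Z$. The constant is an integer because $\alpha$ is primitive. Thus $Z$ is a wall and $\nu=\mu'$.

For each $\nu\in F\smallsetminus\{\mu,\mu'\}$ we can therefore choose an invariant $p_\nu$ such that $p_\nu(z+\mu)-p_\nu(z+\nu)$ is a unit. The generated module is a ring, so it contains the tuple $\gamma\mapsto\prod_\nu(p_\nu(z+\gamma)-p_\nu(z+\nu))$. This tuple is supported on $\{\mu,\mu'\}$, where its entries are units. If $\mu'\ne\mu$, multiply it by $\gamma\mapsto(z+\gamma,z+\gamma)-(z+\mu',z+\mu')$. The result is supported at $\mu$ and has a simple zero along $Z$. These tuples generate the stated module, and (4.2) follows. ∎

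In particular a difference operator is determined by its action on $\mathbb C[\mathfrak a]^W$. Let $\mathcal N$ be the algebra of difference operators that preserve $\mathbb C[\mathfrak a]^W$. These are the operators that satisfy (4.2) for all $Z$ and are *invariant*, meaning that $a_{w\mu}(wz)=a_\mu(z)$. Put
$$\Theta_\mu=\prod_{\theta\in\Theta}(\theta)_{\bar\theta(\mu)_+},\qquad R^\vee_\mu=\prod_{\alpha\in R}(\alpha^\vee)_{\alpha^\vee(\mu)_+},\qquad\delta(\mu)=\deg\Theta_\mu-\deg R^\vee_\mu .$$

**4.2. Lemma.** *If $A$ satisfies (4.2) along $Z$ and $\mu$ has maximal norm in its support, then $R^\vee_\mu a_\mu\in\mathcal O_Z$.*

*Proof.* Suppose that $a_\mu$ has a pole. Then $Z=Z_{\alpha,n}$, and $\mu'=\mu-j\alpha$ lies in the support, where $j=n+\alpha^\vee(\mu)\ne0$. Changing the sign of $(\alpha,n)$ we may assume $j>0$. Now $0\ge|\mu'|^2-|\mu|^2=jn|\alpha|^2$, so $0\le-n<\alpha^\vee(\mu)$. Hence $R^\vee_\mu$ vanishes on $Z$. ∎

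**4.3. Definition.** A *folded path of shape* $\eta\in\Lambda$ is a piecewise linear path $\pi\colon[0,1]\to\Lambda\otimes\mathbb R$ with $\pi(0)=0$ and with velocities in $W\eta$, subject to one condition. At each time $t\in(0,1)$, the incoming and outgoing velocities are conjugate under the group generated by the $s_\alpha$ with $\alpha^\vee(\pi(t))\in\mathbb Z$.

Let $\Theta_\pi(z)$ be the product of $\theta(z+\pi(t))$ over all pairs $(\theta,t)\in\Theta\times[0,1)$ such that $\bar\theta(\pi(t))\in\mathbb Z$ and $\bar\theta$ is positive on the outgoing velocity at $t$. Define $R^\vee_\pi$ in the same way from the coroots, and put
$$M_\eta=\sum_{\pi\text{ of shape }\eta}\frac{\Theta_\pi}{R^\vee_\pi}\;T_{\pi(1)}.\tag{4.3}$$

The straight path to $\mu\in W\eta$ contributes $(\Theta_\mu/R^\vee_\mu)T_\mu$. All other paths end at vectors shorter than $\eta$. If $\eta$ is minuscule there are no other paths.

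**4.4. Proposition.** *The sum (4.3) is finite and $M_\eta\in\mathcal N$. Its support lies in $\eta+\mathbb ZR$ and in the convex hull of $W\eta$. Its degree is $\delta(\eta)$. If $a_\mu$ are its coefficients, then $a_\mu/\Theta_\mu$ has poles only along walls.*

*Proof.* Choose $0=t_0<\dots<t_{r+1}=1$ containing every $t\in[0,1]$ such that $t\ell(\eta)\in\mathbb Z$ for some coroot or linear part $\ell$ with $\ell(\eta)\neq0$. Let $W_i$ be generated by the $s_\alpha$ with $t_i\alpha^\vee(\eta)\in\mathbb Z$. It contains the stabilizer $W_\eta$, and $W_0=W$. Put $F_i=\prod\theta/\prod\alpha^\vee$, where both products run over the functions whose linear part is positive on $\eta$ and integral on $t_i\eta$. Then $F_i$ is $W_\eta$-invariant.

For a $W_\eta$-invariant polynomial $p$ put $S_ip=\sum_{w\in W_i/W_\eta}w(F_i\,p)$. This function is $W_i$-invariant, with at most simple poles along the mirrors of $W_i$. So it is a polynomial. It follows that
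$$S_0\,T_{(t_1-t_0)\eta}\,S_1\cdots S_r\,T_{(t_{r+1}-t_r)\eta}$$
preserves $\mathbb C[\mathfrak a]^W$.

We expand this product. A sequence of coset representatives $w_0,\dots,w_r$ defines a path $\pi$ with velocity $\tau_i\eta$ on $[t_i,t_{i+1}]$, where $\tau_i=w_0\cdots w_i$. By induction $\pi(t)\in t\tau_i\eta+\mathbb ZR$ on that interval. So the reflection group at $\pi(t_{i+1})$ is $\tau_iW_{i+1}\tau_i^{-1}$, while at interior times it fixes the velocity. Every folded path therefore occurs exactly once. Its coefficient is $\prod_iF_i(\tau_i^{-1}(z+\pi(t_i)))=\Theta_\pi/R^\vee_\pi$, of degree $\sum_i\deg F_i=\delta(\eta)$. This proves all claims but the last.

If $0\le j<\bar\theta(\pi(1))$, then $\bar\theta\circ\pi$ leaves the level $j$ upwards at some time. So $\Theta_{\pi(1)}$ divides $\Theta_\pi$. ∎

## 5. Multiplication of spherical functions

We return to the system $(G,H,P)$. For $\xi\in\widetilde\Gamma$, let $u_\xi\in V_{\lambda_\xi}^*$ be a unit $P$-eigenvector of weight $-\chi_\xi$, and put
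$$\varphi_\xi(g)=\langle gu_\xi,u_\xi\rangle\in\mathbb C[\widetilde X]_\xi .$$
The matrix spherical function $\Phi_\xi(g)$ is the compression to $V_{H,\chi_\xi}$ of the action of $g$ on $V_{\lambda_\xi}$. The function $\varphi_\xi(g)$ is the diagonal entry of $\Phi_\xi(g^{-1})$ at the highest weight vector. Taking this entry identifies $E^\chi$ with the span of the $\varphi_\xi$, $\xi\in\Gamma_\chi$, compatibly with the products $E^0\times E^\chi\to E^\chi$.

Decomposing the $P$-eigenvector $u_\eta\otimes u_\xi$ orthogonally gives
$$\varphi_\eta\varphi_\xi=\sum_{\mu\le\eta}c_\mu(\xi)\,\varphi_{\xi+\mu},\qquad 0\le c_\mu(\xi)\le1,\qquad c_\eta(\xi)>0.\tag{5.1}$$
The last inequality holds because the Cartan projection kills no non-zero simple tensor. We put $c_\mu(\xi)=0$ if $\xi+\mu\notin\widetilde\Gamma$. Since $\lambda_\mu$ is a weight of $V_{\lambda_\eta}$, the shift $\mu$ runs over a finite set independent of $\xi$.

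So the $\varphi_\xi$ span an algebra $\widetilde E$. The monomials
$$y^\xi=\prod_D\varphi_{\xi_D}^{\ell_D(\xi)}=c(\xi)^{-1}\varphi_\xi+\text{lower terms},\qquad c(\xi)>0,$$
form another basis of it. Thus $\widetilde E$ is a polynomial algebra.

We call a hypersurface in $\mathfrak a$ *central* if it is stable under translation by $\mathbb C\Sigma$. A rational function with central divisor is $W$-invariant.

**5.1. Lemma.** *For $U\in U(\mathfrak g)$ there are $p\in\mathbb C[\mathfrak a]^W$ and a non-zero polynomial $q$ on the characters of $P$ such that $q(\chi_\xi)\langle Uu_\xi,u_\xi\rangle=p(\rho+\xi)$ for all $\xi\in\widetilde\Gamma$.*

*Proof.* We may assume that $U$ has weight zero for the maximal torus of $H$. Let $F\subseteq U(\mathfrak g)$ be a finite-dimensional $H$-submodule containing $U$. Let $N$ be the set of non-zero weights of $F^*$ that are dominant for the Levi subgroup of $P$, and write $\chi=\chi_\xi$. Each constituent of $F\otimes V_{H,\chi}^*$ is of the form $V^*_{H,\chi+\nu}$ with $\nu\in N\cup\{0\}$.

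Let $C$ be the Casimir element of $H$, shifted so that it acts on $V_{H,\mu}^*$ by $|\mu+\rho_H|^2$. Since $V_{H,\chi}^*$ occurs once in $V_{\lambda_\xi}^*$, we get
$$\prod_{\nu\in N}\bigl(C-|\chi+\nu+\rho_H|^2\bigr)Uu_\xi=q(\chi)\langle Uu_\xi,u_\xi\rangle u_\xi,\qquad q(\chi)=\prod_{\nu\in N}\bigl(|\chi+\rho_H|^2-|\chi+\nu+\rho_H|^2\bigr).$$
A factor of $q$ is constant only if $\nu$ is orthogonal to the characters of $P$. In that case $(\nu,\rho_H)\ge0$, so the factor is negative. Hence $q\ne0$.

Polynomials in $\chi$ are realized by the enveloping algebra of the maximal torus of $H$ acting on $u_\xi$. So the left side is $U'u_\xi$ for some $U'\in U(\mathfrak g)$ independent of $\xi$. Right differentiation by $U'$ acts by a scalar on each $\mathbb C[\widetilde X]_\xi$. It therefore restricts to an invariant differential operator on the quasi-affine variety $\widetilde X$, and (D) applies. ∎

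For any $f\in\widetilde E$ we now write $f\varphi_\xi=\sum_\mu c_\mu(\xi)\varphi_{\xi+\mu}$.

**5.2. Proposition.** *There is a unique difference operator $L_f=\sum a_\mu T_\mu$ with $a_\mu(\rho+\xi)=c_\mu(\xi)$ for general $\xi\in\widetilde\Gamma$. It has the following properties.*

1. *It is invariant, has degree $\le0$, and satisfies (4.2) along every non-central hypersurface.*
2. *If $f\in E^0$, then $L_f\in\mathcal N$, and for all $\xi\in\widetilde\Gamma$ and $p\in\mathbb C[\mathfrak a]^W$,*
$$(L_fp)(\rho+\xi)=\sum_\mu c_\mu(\xi)\,p(\rho+\xi+\mu).\tag{5.2}$$
3. *Let $D$ be essential, $j\in\mathbb N$ and $Z=\{x_D=j\}$. If $\ell_D(\mu)<-j$ and $\ell_D(\mu')<-j$, then $a_\mu+a_{\mu'}$ vanishes on $Z$.*

*Proof.* The right side of (5.2) is $\partial_p(f\varphi_\xi)(1)$. The functional $\psi\mapsto\partial_p(f\psi)(1)$ is given by an element of $U(\mathfrak g)$. By Lemma 5.1, its value on $\varphi_\xi$ is a $W$-invariant rational function of $\rho+\xi$ with denominator $q(\chi_\xi)$, wherever this denominator is non-zero.

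By Lemma 4.1, finitely many of these linear equations can be solved for the $c_\mu(\xi)$, for general $\xi$. This defines $L_f$. By Zariski density, $L_fp$ is the above rational function for every $p$. Invariance and (4.2) follow. The bound on the degree follows from (5.1) on general rays.

Let $f\in E^0$. Then $K(gP_0,g'P_0)=f(g^{-1}g')$ is an invariant regular function on $\widetilde X\times\widetilde X$. The formula $\psi\mapsto\bigl(x\mapsto\partial_p(K(x,\cdot)\psi)(x)\bigr)$ defines an invariant differential operator. Its eigenvalue on $\varphi_\xi$ is the right side of (5.2). Now (D) gives (2).

For (3), use Lemma 4.1 to write the indicator function of $\{\mu,\mu'\}$ on the possible shifts as $\nu\mapsto\sum_i r_i(z)p_i(z+\nu)$ with $r_i\in\mathcal O_Z$. The sum of the $a_\nu$ over $\{\mu,\mu'\}$ is then $\sum r_iL_fp_i$. The hyperplane $Z$ is not central, and its points $\rho+\xi$ with $\xi\in\widetilde\Gamma$ are Zariski dense in it. At a general such point, $\sum r_iL_fp_i$ equals the sum of the $c_\nu(\xi)$ over $\{\mu,\mu'\}$, which is zero. ∎

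The map $f\mapsto L_f$ is an injective algebra homomorphism. For $\eta\in\widetilde\Gamma$ the support of $L_{y^\eta}$ is $W$-stable and $\le\eta$. It therefore consists of $W\eta$ and of shorter vectors.

Let $t_\eta$ be the coefficient of $T_\eta$ in $L_{y^\eta}$, so that $t_\eta(\rho+\xi)=c(\xi)/c(\xi+\eta)$ for general $\xi$. This formula defines rational functions $t_\nu$ for all $\nu\in\Lambda$, and
$$t_{\nu+\nu'}(z)=t_\nu(z)\,t_{\nu'}(z+\nu).\tag{5.3}$$

**5.3. Lemma.** *Let $a_\nu$ be a coefficient of $L_{y^\eta}$. Then $a_\nu/t_\nu$ has poles only along walls $Z_{\alpha,n}$ such that $\alpha\in R^+$, $\alpha\le\eta-\nu$, and either $n>0$ or $n+\alpha^\vee(\nu)<0$.*

*Proof.* Each $\partial_p$ restricts to a triangular differential operator on the polynomial algebra $\widetilde E$. With $z=\rho+\xi$, we thus have $\partial_py^\xi=\sum_{\gamma\ge0}q_\gamma(z)y^{\xi-\gamma}$, where the $q_\gamma$ are polynomials and $q_0=p$.

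Let $u_\gamma(z)$ be the coefficient of $y^{\xi-\gamma}$ in $\varphi_\xi/c(\xi)$. Let $v_\gamma(z)$ be the coefficient of $\varphi_\xi/c(\xi)$ in $y^{\xi+\gamma}$. Then $u_0=v_0=1$, and for general $\xi$,
$$(p(z)-p(z-\gamma))\,u_\gamma(z)=\sum_{0\le\gamma'<\gamma}q_{\gamma-\gamma'}(z-\gamma')\,u_{\gamma'}(z),$$
$$(p(z)-p(z+\gamma))\,v_\gamma(z)=\sum_{0\le\gamma'<\gamma}q_{\gamma-\gamma'}(z+\gamma)\,v_{\gamma'}(z).$$
By induction $u_\gamma$ and $v_\gamma$ are rational. By Lemma 4.1 we can choose $p$ so that the factor on the left is a unit along a given hypersurface, unless $-\gamma$, respectively $\gamma$, is the partner of $0$. So their poles lie on walls $Z_{\alpha,n}$ with $0<\alpha\le\gamma$, where $n>0$ for $u_\gamma$ and $n<0$ for $v_\gamma$. Finally,
$$a_\nu(z)/t_\nu(z)=\sum_{\gamma+\gamma'=\eta-\nu}u_\gamma(z)\,v_{\gamma'}(z+\nu).\qquad∎$$

Let $d$ be the polynomial with $d(\rho+\xi)=\dim V_{\lambda_\xi}$. For $A$ with support in $\Xi$, define $A^*=\sum a^*_\mu T_\mu$ by
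$$d(z)\,a_\mu(z)=d(z+\mu)\,a^*_{-\mu}(z+\mu).\tag{5.4}$$
Schur orthogonality gives $L_{\varphi_\eta}^*=L_{\varphi_{\eta^*}}$ for $\eta\in\Gamma_0$.

## 6. Computing the leading coefficients

From now on $\Theta$ is the family of Definition 3.3. Let $\Theta^+$ and $\Theta^-$ consist of those $\theta$ for which $\bar\theta\ge0$, respectively $\bar\theta\le0$, on $\widetilde\Gamma$.

**6.1. Theorem.** *For $\eta\in\widetilde\Gamma$ we have $t_\eta=\kappa_\eta\,\Theta_\eta/R^\vee_\eta$, where $\kappa_\eta$ has central divisor and is constant if $\eta\in\Gamma_0$. Moreover:*

1. *$\Theta=\Theta^+\sqcup\Theta^-$, the linear parts of $\Theta^-$ are the negatives of those of $\Theta^+$, and $\sum_{\Theta^+}\bar\theta=\sum_{R^+}\alpha^\vee$ on $\Xi$;*
2. *$\theta(\rho)>0$ for $\theta\in\Theta^+$, and $\theta(\rho)<1$ for $\theta\in\Theta^-$;*
3. *$d(z+\mu)/d(z)=d_0(z+\mu)/d_0(z)$ for $\mu\in\Xi$, with $d_0$ as in (1.1).*

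*Proof.* In this proof a *form* is a primitive linear form $\ell$ on $\Lambda$ that does not vanish on all of $\Sigma$. It is *active* if it is positive somewhere on $\widetilde\Gamma$. The *$\ell$-part* of a rational function is the monic rational function of $x=\ell(z)$ that has the same zeros and poles along the hyperplanes $\ell=\text{const}$.

*Step 1: factorization.* This is the classical argument of Ore and Sato. The functions $b_\nu=t_\nu\prod_{\alpha>0}(\alpha^\vee)_{\alpha^\vee(\nu)}$ satisfy (5.3). For $\nu\in\widetilde\Gamma$ they have no non-central poles, by Lemma 4.2.

Let $Z$ be an irreducible non-central hypersurface, and let $\Lambda_Z$ be its stabilizer in $\Lambda$, a saturated sublattice. Record the orders of $b_\nu$ along the translates of $Z$ as an element $B_\nu$ of the group ring of $\Lambda/\Lambda_Z$. Then (5.3) gives
$$(1-X^{\nu'})B_\nu=(1-X^\nu)B_{\nu'}.$$
Differentiating at $X=1$ yields $B_\nu(1)\nu'=B_{\nu'}(1)\nu$ in $\Lambda/\Lambda_Z$. If this lattice has rank at least $2$, then $B_\nu(1)=0$ for all $\nu$. For $\nu\in\widetilde\Gamma$ the coefficients of $B_\nu$ are non-negative, so $B_\nu=0$.

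Otherwise $Z$ is a level set of a form $\ell$. Taking $\ell(\nu')=1$, we find that the $\ell$-part of $b_\nu$ is
$$g_\ell(x)\,g_\ell(x+1)\cdots g_\ell(x+\ell(\nu)-1)\qquad\text{whenever }\ell(\nu)\ge0,$$
for a monic rational function $g_\ell$. We use this definition of $g_\ell$ for active forms only. For $\eta\in\widetilde\Gamma$ we obtain
$$t_\eta=\frac{\kappa_\eta}{R^\vee_\eta}\prod_{\ell(\eta)>0}\ \prod_{j=0}^{\ell(\eta)-1}g_\ell(\ell+j),\tag{6.1}$$
where $\kappa_\eta$ has central divisor. If $\eta\in\Gamma_0$, then $\kappa_\eta$ is a polynomial by Proposition 5.2(2) and Lemma 4.2.

A product of consecutive shifts of a rational function is constant only if the function is constant. Hence $\deg g_\ell\ge0$, with equality only for $g_\ell=1$. If both $\ell$ and $-\ell$ are active, then (5.3) gives $\deg g_{-\ell}=-\deg g_\ell$, so $g_{\pm\ell}=1$.

*Step 2: invariance.* Let $s=s_\sigma$ with $\sigma\in\Sigma$, and suppose that $\ell$ and $s\ell$ are active. Then $\ell$ is not proportional to $\sigma^\vee$. Choose $\eta\in\widetilde\Gamma$ with $n=\ell(s\eta)>0$. The coefficient of $T_{s\eta}$ in $L_{y^\eta}$ is $t_\eta(sz)$. By Lemma 5.3, the poles of $t_\eta(sz)/t_{s\eta}(z)$ lie on level sets of $\sigma^\vee$. So its $\ell$-part
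$$\prod_{j=0}^{n-1}g_{s\ell}(x+j)/g_\ell(x+j)$$
is a polynomial. Exchanging $\ell$ and $s\ell$ shows that its degree is zero. Thus $g_{s\ell}=g_\ell$.

If $\ell$ is active and $\ell(\sigma)<0$, then $s\ell$ is active. So every active form is joined to the dominant form in its orbit through active forms. By Lemma 3.1, a dominant form is positive somewhere on $\Gamma_0$. Therefore $g_\ell$ extends uniquely to a $W$-invariant function of all forms $\ell$.

*Step 3: duality.* Let $\ell$ be a form. By Step 2 there are $\eta\in\Gamma_0$ and $\mu\in W\eta$ with $\ell(\mu)>0$. Apply (5.4) to $L_{\varphi_\eta}$ and note that $-\mu\in W\eta^*$. Taking $\ell$-parts and using (6.1), we get
$$\frac{g_\ell(x)}{g_{-\ell}(-x-1)}=\pm\,\frac{d_\ell(x+1)}{d_\ell(x)}\left(\frac x{x+1}\right)^{\epsilon}.\tag{6.2}$$
Here $d_\ell$ is the $\ell$-part of $d$, and $\epsilon$ is $1$ or $0$ according as $\ell$ is proportional to a coroot or not. In particular $\deg g_\ell=\deg g_{-\ell}$.

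Let $J$ be the finite set of forms with $g_\ell\ne1$. It is stable under $W$ and $-1$. By Step 1, each of its elements has constant sign on $\widetilde\Gamma$. Write $J=J^+\sqcup J^-$ accordingly.

*Step 4: a lower bound.* For $\sigma\in\Sigma$ and $s=s_\sigma$ put
$$J_\sigma=J^+\cap sJ^-,\qquad N_\sigma=\sum_{\ell\in J_\sigma}\ell(\sigma)\deg g_\ell .$$
For $\ell\in J_\sigma$ we have $\ell(\sigma)\ge1$, because $\ell-s\ell=\ell(\sigma)\sigma^\vee$. We claim that $N_\sigma\ge2$.

Let $D$ be any color with $\ell_D(\sigma)>0$. There is one, since $-\sigma\notin\widetilde\Gamma$. Put $\ell=\ell_D$ and $r=\ell(\rho)$.

Suppose first that $\ell$ is not proportional to a coroot. Choose $D'\ne D$ with $\sigma^\vee(\xi_{D'})>0$, and put $\eta=\xi_{D'}$ and $n=-\ell(s\eta)>0$. By Proposition 5.2(3), $t_\eta(sz)$ vanishes on the hyperplanes $x_D=0,\dots,n-1$. So $\prod_{j<n}g_{-\ell}(x+j)$ is divisible by $\prod_{j<n}(x+r+j)$. Hence $\deg g_{-\ell}\ge1$, with equality only if $g_{-\ell}=x+r$. It follows that $\ell$ and $-s\ell$ are two distinct elements of $J_\sigma$, and $N_\sigma\ge2$.

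Otherwise $\sigma^\vee=m\ell$ with $m\in\{1,2\}$, by Lemma 3.2. Take $\eta=\xi_D$. Since $\ell(\eta)=1$, the function $g_\ell=g_{-\ell}$ is a polynomial. Put $\mu=s\eta$ and $Z=\{x_D=0\}$, so that $\ell(\mu)=-1$. If $Z$ is a wall, then $mr$ is a positive integer, and $r\ge1$ by Lemma 3.2. In that case $\ell(\mu')=1-2r<0$, and either $\mu'=\mu$ or $\mu'$ is too long to lie in the support of $L_{y^\eta}$. Whether or not $Z$ is a wall, Proposition 5.2(3) shows that $t_\eta(sz)$ vanishes on $Z$. Thus $g_\ell(-r)=0$ and $\ell\in J_\sigma$. This proves the claim for $m=1$.

For $m=2$ it suffices to show that $\deg g_\ell$ is even. By (6.1), the top homogeneous part of $t_\eta$ is a $W$-invariant function times a Laurent monomial in forms that are $\ge0$ on $\widetilde\Gamma$. The exponent of $\ell$ is $\deg g_\ell-2$. If $\ell'\ne\ell$ is another of these forms, then $s\ell'$ has constant sign on $\widetilde\Gamma$. This sign is positive, because $\ell'-s\ell'$ is a multiple of $\ell$, which spans an extremal ray of the dual cone. On general rays of $\widetilde\Gamma$, both $t_\eta(z)$ and $t_\eta(sz)$ are non-negative by (5.1). So the exponent of $\ell$ is even.

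*Step 5: equality.* Put $v=\sum_{\alpha>0}\alpha^\vee-\sum_{\ell\in J^+}(\deg g_\ell)\,\ell$. The reflection $s_\sigma$ permutes $J^+\smallsetminus J_\sigma$, so $v(\sigma)=2-N_\sigma\le0$. For $\eta\in\Gamma_0$ we have $v(\eta)=\deg\kappa_\eta-\deg t_\eta\ge0$. By Lemma 3.1, $v$ vanishes on $\Xi$. Hence $N_\sigma=2$ for all $\sigma$, and $\kappa_\eta$ is constant for $\eta\in\Gamma_0$.

We return to the cases of Step 4, and compare the coefficients of $x^{-1}$ at infinity in (6.2). Note that $\deg d_\ell=n_D$, and that $g_\ell$ is a polynomial because $\ell(\xi_D)=1$. We find:

- If $\ell$ is not proportional to a coroot, then $J_\sigma=\{\ell,-s\ell\}$, $g_{-\ell}=x+r$ and $g_\ell=x-r+n_D+1$.
- If $\sigma^\vee=\ell$, then $J_\sigma=\{\ell\}$ and $g_\ell=x+r$.
- If $\sigma^\vee=2\ell$, then $J_\sigma=\{\ell\}$ and $g_\ell=(x+r)\bigl(x-r+\frac12(n_D+1)\bigr)$.

Each orbit in $J$ has its dominant element in $J^+$ and its antidominant element in $J^-$, so it meets some $J_\sigma$. The linear factors of the $g_\ell(\ell(z))$ are therefore exactly the elements of $\Theta$. This proves the formula for $t_\eta$ and (1).

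For (2), let $\theta\in\Theta^+$ have minimal value at $\rho$. By Lemma 3.1, $\bar\theta(\sigma)>0$ for some $\sigma$. Then $(s_\sigma\theta)(\rho)<\theta(\rho)$, so $\bar\theta\in J_\sigma$. Thus $\theta$ is some $\theta_D'$ or $s_\sigma\theta_D$, and these are positive at $\rho$. Now let $\ell\in J^+$. Neither $g_\ell$ nor $d_\ell$ has a real zero $x\ge\ell(\rho)$. By (6.2) the same holds for $g_{-\ell}(-x-1)$, which is the claim about $\Theta^-$.

In (3), both sides have the same $\ell$-parts by (6.2), and both tend to $1$ at infinity. The central factors of $d$ are invariant under $\Xi$ by Lemma 3.1. So the two sides are equal. ∎

By part (1), for dominant $\mu\in\Xi$ we have $\delta(\mu)=2\sum_{\Theta^+}(-\bar\theta(\mu))_+$. Each essential $\ell_D$ is a linear part of $\Theta^+$. Hence
$$\delta\ge0\text{ on }\Xi,\qquad\text{with equality exactly on }W\Gamma_0.\tag{6.3}$$

## 7. The recurrence relations

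Let $O$ be the set of orbits in $\Theta$. For $k\in\mathbb C^O$ and $\theta$ in the orbit $o$, put $\theta^k=\theta+k_o$. In this section $k$ is a variable, and degrees are total degrees in $(z,k)$. We apply Section 4 to the lattice $\Lambda\oplus\mathbb Z^O$, with $W$ acting trivially on $\mathbb Z^O$, and to the family $\widehat\Theta$ of the $\theta^k$. The resulting objects carry a hat. No linear part of $\widehat\Theta$ is proportional to a coroot.

Let $\mathcal A$ be the set of $A\in\widehat{\mathcal N}$ such that each $a_\mu/\widehat\Theta_\mu$ has poles only along walls. It is an algebra, because $\widehat\Theta_{\mu+\nu}$ divides $\widehat\Theta_\mu\cdot T_\mu\widehat\Theta_\nu$. It contains $\mathbb C[\mathfrak a]^W$ and all $\widehat M_\eta$. Let $\mathcal A_0$ be the subalgebra of operators of degree $\le0$ with support in $\Xi$. For operators with support in $\Xi$, define $A^*$ by (5.4) with $d_k$ in place of $d$.

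**7.1. Lemma.**

1. *If $A\in\mathcal A$ and $\mu$ has maximal norm in its support, then $\deg A\ge\hat\delta(\mu)$.*
2. *The operators $\widehat M_\eta$, $\eta\in\Gamma_0$, form a basis of $\mathcal A_0$ over $\mathbb C$.*
3. *The algebra $\mathcal A_0$ is stable under $A\mapsto A^*$.*

*Proof.* In (1), the function $R^\vee_\mu a_\mu/\widehat\Theta_\mu$ has no poles off the walls, and none on the walls by Lemma 4.2. So it is a polynomial, which proves (1).

If $A\in\mathcal A_0$ and $\mu$ is dominant, then (6.3) forces $\mu\in\Gamma_0$ and forces this polynomial to be constant. We subtract a multiple of $\widehat M_\mu$ and repeat. This proves (2).

For (3), put $\mathbf d=\prod_{\alpha>0}\alpha^\vee\prod_{\theta\in\Theta}\Gamma(\theta^k)$ and $\varepsilon(\mu)=(-1)^{\sum_{\alpha>0}\alpha^\vee(\mu)}$. The function $\mathbf d$ is skew under $W$, and $\varepsilon$ is trivial on $\mathbb ZR$. For $\mu\in\Xi$, Theorem 6.1(1) gives
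$$\frac{d_k(z+\mu)}{d_k(z)}=\varepsilon(\mu)\frac{\mathbf d(z+\mu)}{\mathbf d(z)}=\pm\frac{\widehat\Theta_\mu(z)\,R^\vee_{-\mu}(z+\mu)}{\widehat\Theta_{-\mu}(z+\mu)\,R^\vee_\mu(z)},\tag{7.1}$$
a rational function of degree $0$. So $A^*$ is invariant of degree $\le0$, and each $a^*_\nu/\widehat\Theta_\nu$ has poles only along walls.

It remains to check (4.2) along $Z_{\alpha,n}$. Put $b_\mu=\varepsilon(\mu)\mathbf d\,a_\mu$, and let $z^\flat=s_\alpha z+n\alpha$ be the reflection of $z$ in the wall. Skewness gives
$$\mathbf d(z)a^*_\nu(z)=b_{-\nu}(z+\nu),\qquad \mathbf d(z)a^*_{\nu'}(z)=-b_{-\nu-n\alpha}(z^\flat+\nu).$$
The vectors $-\nu$ and $-\nu-n\alpha$ are partners along the translated wall $Z_{\alpha,n}+\nu$. So $b_{-\nu}$ and $b_{-\nu-n\alpha}$ have at most simple poles there, with opposite residues. The substitution $z\mapsto z^\flat$ changes the sign of a residue. Hence the sum of the two right sides is regular, which settles the case $n\ne0$. For $n=0$ the vector $-\nu$ is its own partner. Then both right sides are regular and their sum vanishes on the wall, where $\mathbf d$ has a simple zero. ∎

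**7.2. Theorem.** *For each $\eta\in\Gamma_0$ there is a unique $f_\eta\in E^0$ with $L_{f_\eta}=M_\eta$, and the $f_\eta$ form a basis of $E^0$. Thus for general $\xi\in\widetilde\Gamma$,*
$$f_\eta\,\Phi_\xi=\sum_{\pi\text{ of shape }\eta}\frac{\Theta_\pi(\rho+\xi)}{R^\vee_\pi(\rho+\xi)}\ \Phi_{\xi+\pi(1)},$$
*and for all $\xi$ the coefficients are determined by (5.2).*

*Proof.* Let $\mathcal B$ be the span of the operators $L_{y^\eta}$ and $M_\eta$, $\eta\in\Gamma_0$. Each $A\in\mathcal B$ has degree $\le0$, and both $A$ and $A^*$ lie in $\mathcal N$. For $M_\eta$ this follows by setting $k=0$ in Lemma 7.1 and using Theorem 6.1(3). Let $\mu$ have maximal norm in the support of $A$. We claim that
$$h=R^\vee_\mu\, a_\mu/\Theta_\mu$$
is a polynomial.

Apply Lemma 4.2 to $A$ and $A^*$, and use (7.1). This shows that $h(z)\Theta_\mu(z)$ and $h(z)\Theta_{-\mu}(z+\mu)$ are polynomials. So a pole of $h$ lies on a level set $Z$ of some $\ell=\bar\theta$ with $\ell(\mu)>0$, and both factors vanish on $Z$. Moving $(\ell,\mu,Z)$ by $W$, we may assume that $\ell\ge0$ on $\widetilde\Gamma$. If $Z$ is a wall $Z_{\alpha,n}$ with $\alpha>0$, then the vanishing of both factors and (3.1) give
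$$n<0<n+\alpha^\vee(\mu).\tag{7.2}$$

We show that $R_\mu^\vee a_\mu/\Theta_\mu$ is regular along such a $Z$ for each of the spanning operators. For $L_{y^\eta}$ this is Lemma 5.3, since $t_\mu$ and $\Theta_\mu/R^\vee_\mu$ have the same $\ell$-part. For $\widehat M_\eta$, the function $a_\mu/\widehat\Theta_\mu$ has at most simple poles, all along walls. This remains true at $k=0$, and $R^\vee_\mu$ vanishes on the walls satisfying (7.2). The claim follows by linearity.

Take $\mu$ dominant. Since $\deg a_\mu\le0$, the claim and (6.3) show that $\mu\in\Gamma_0$ and that $h$ is constant. We can remove the orbit $W\mu$ from the support by subtracting a multiple of $M_\mu$. We can equally do so with a multiple of $L_{y^\mu}$. Either step adds only shorter vectors to the support. By induction, each of the two families is a basis of $\mathcal B$.

Finally, the points of $\rho+\widetilde\Gamma$ are dominant. The invariants therefore separate them, and (5.2) determines the coefficients. ∎

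**7.3. Corollary.** *Setting $k=0$ is an algebra isomorphism from $\mathcal A_0$ onto $\{L_f:f\in E^0\}$. Each $L_f$ thus has a unique lift $\widehat L_f\in\mathcal A_0$. These lifts commute, and $\widehat L_{\varphi_\eta}^{\,*}=\widehat L_{\varphi_{\eta^*}}$.*

*Proof.* The basis $\widehat M_\eta$ is mapped to the basis $M_\eta$. The last identity is one between elements of $\mathcal A_0$, and it holds at $k=0$. ∎

## 8. An example

Let $(G,H)=(\mathsf G_2,\mathrm{SL}(3))$, with the types $m\varpi_1$. By [PvP, Appendix C], the generators of $\widetilde\Gamma$ are $(\omega_1,0)$, $(\omega_1,-\varpi_1)$ and $(\omega_2,-\varpi_1)$. Let $a,b,c$ be the corresponding coordinates $x_D$. The well of $m\varpi_1$ is given by $b+c=m$.

The spherical roots are $\sigma_1=(1,1,-1)$ and $\sigma_2=(0,-1,1)$, with
$$\sigma_1^\vee(z)=a+b+1,\qquad\sigma_2^\vee(z)=a+b+3c+4 .$$
So $R$ has type $A_2$. The numbers $n_D$ are $0,0,1$, and $\Theta$ has four orbits:
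$$\{-a,\ b+1,\ a+2b+3c+5\},\qquad\{-b,\ a+1,\ -a-2b-3c-4\},$$
$$\{-c,\ -a-b-c-1,\ a+b+2c+4\},\qquad\{c+2,\ a+b+c+3,\ -a-b-2c-2\}.$$

The monoid $\Gamma_0$ is generated by $\eta=(1,0,0)=\sigma_1+\sigma_2$. A folded path of shape $\eta$ is straight or returns to $0$. Theorem 7.2 gives
$$L_{\varphi_\eta}=1+2\sum_{\mu\in R}\frac{\Theta_\mu}{R^\vee_\mu}(T_\mu-1),$$
where the constants are fixed by $L_{\varphi_\eta}1=1$ and by the case $\xi=0$. For instance,
$$\frac{\Theta_\eta}{R^\vee_\eta}=\frac{(a+1)(a+b+c+3)(a+b+2c+4)(a+2b+3c+5)}{(a+b+1)(a+b+3c+4)(2a+2b+3c+5)(2a+2b+3c+6)}.$$

For $b=c=0$ the leading coefficient is $(a+5)/(2a+5)$, as it is for the Gegenbauer polynomials of the sphere $S^6$. For $\xi=(0,1,0)$ the coefficients are $\frac12,\frac13,\frac16$. These are the squared norms of the components of $u_\eta\otimes u_\xi$ in the summands of dimensions $27$, $14$ and $7$ of $\mathbb C^7\otimes\mathbb C^7$.

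## 9. Application to orthogonal polynomials

### 9.1. The deformed families

For $k\in\mathbb R^O$ put
$$\rho_k=\rho+\sum_{o\in O}k_o\,\xi_o,\qquad\text{where }\xi_o=\sum_{D:\ \theta_D\in o}\xi_D .$$
Then $\theta_D^k(\rho_k+\xi)=-\ell_D(\xi)$. Let $\mathcal K\subseteq\mathbb R^O$ be the open convex set defined by
$$\alpha^\vee(\rho_k)>0\ \ (\alpha\in R^+),\qquad\theta^k(\rho_k)>0\ \ (\theta\in\Theta^+),\qquad\theta^k(\rho_k)<1\ \ (\theta\in\Theta^-).$$
It contains $0$ by Theorem 6.1(2). It also contains the ray $k=(t,\dots,t)$, $t\ge0$, because $\bar\theta(\sum_o\xi_o)\le-1$ for $\theta\in\Theta^-$. For $k\in\mathcal K$ the function $d_k$ is finite and positive on $\rho_k+\widetilde\Gamma$.

The *bottom* $\mathcal B_\chi$ of the $\chi$-well is the set of its elements that do not lie in $\Gamma_\chi+(\Gamma_0\smallsetminus\{0\})$. It is finite by Dickson's lemma, and $\Gamma_\chi=\mathcal B_\chi+\Gamma_0$. We call the well *free* if $\Gamma_0$ is a free monoid and this decomposition is unique. In that case $E^0$ is a polynomial algebra. For strictly indecomposable systems all wells are free as soon as $\Gamma_0$ is, in particular whenever $P\ne H$ [PvP, 9.3, 9.7].

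A linear map between $E^0$-modules is a *differential operator of order $\le N$* if its $(N+1)$-fold commutators with elements of $E^0$ vanish. For free modules over a polynomial algebra, it is a matrix of differential operators with polynomial coefficients.

**9.1. Theorem.** *Let $(G,H,P)$ be a multiplicity free system, $\chi$ a dominant character of $P$ and $k\in\mathcal K$. There is an $E^0$-module $E^\chi(k)$ with basis $\Phi^k_\xi$, $\xi\in\Gamma_\chi$, with the following properties.*

1. *(Recurrence.) The structure constants are rational functions of $k$, regular on $\mathcal K$. For fixed $\eta,\xi$ and general $k$,*
$$f_\eta\,\Phi^k_\xi=\sum_{\pi\text{ of shape }\eta}\frac{\widehat\Theta_\pi(\rho_k+\xi)}{R^\vee_\pi(\rho_k+\xi)}\ \Phi^k_{\xi+\pi(1)}.$$
*For $k=0$ the module is $E^\chi$, with its basis of spherical functions.*

2. *(Polynomiality.) The $\Phi^k_b$ with $b\in\mathcal B_\chi$ generate $E^\chi(k)$. If the well is free, they generate it freely.*

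3. *(Differential equations.) For every $p\in\mathbb C[\mathfrak a]^W$, the map $\Phi^k_\xi\mapsto p(\rho_k+\xi)\Phi^k_\xi$ is a differential operator of order $\le\deg p$. The joint eigenspaces of these operators are the lines $\mathbb C\Phi_\xi^k$.*

4. *(Shift operators.) Let $\mathbf e_o$ be the unit vector of $o\in O$, and suppose that $k'=k+\mathbf e_o\in\mathcal K$. Then*
$$\Phi^{k'}_\xi\mapsto\Phi^k_{\xi+\xi_o}\qquad\text{and}\qquad\Phi^k_\xi\mapsto\prod_{\theta\in o}\theta^k(\rho_k+\xi)\cdot\Phi^{k'}_{\xi-\xi_o}$$
*are differential operators between $E^\chi(k')$ and $E^{\chi+\chi_{\xi_o}}(k)$.*

5. *(Orthogonality.) There is a positive semidefinite matrix measure $\mathbf m^k$ on $H_c\backslash G_c/H_c$, indexed by $\mathcal B_\chi$, with the following property. If $Q_\xi\in(E^0)^{\mathcal B_\chi}$ is a column of coefficients of $\Phi^k_\xi$ with respect to the $\Phi^k_b$, then*
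$$\int Q_\zeta^*\,d\mathbf m^k\,Q_\xi=\frac{\delta_{\xi\zeta}}{d_k(\rho_k+\xi)}.$$

For a free well, the columns $Q_{b+\eta}$ with $b\in\mathcal B_\chi$ form a square matrix of polynomials in $\operatorname{rk}(G/H)$ variables, for each $\eta\in\Gamma_0$. These are the matrix-valued polynomials of the title. At $k=0$ they are those of [PvP].

*Proof of (1)–(4).* Let $\Phi_\xi^k$ be evaluation at $(\rho_k+\xi,k)$, viewed as a functional on the $W$-invariant polynomials in $(z,k)$. The points $\rho_k+\xi$ are dominant, so these functionals are linearly independent. The algebra $\mathcal A$ acts on functionals by composition. We show that the span $E^\chi(k)$ is stable under each $\widehat L_f=\sum a_\mu T_\mu$.

Suppose first that $\rho_k$ lies on no wall. Then the $a_\mu$ are regular at $\rho_k+\xi$, and
$$\Phi^k_\xi\circ\widehat L_f=\sum_\mu a_\mu(\rho_k+\xi,k)\,\Phi^k_{\xi+\mu}.$$
If $\xi+\mu\notin\widetilde\Gamma$, then $0\le\ell_D(\xi)<-\ell_D(\mu)$ for an essential $D$. The factor $(\theta^k_D)_{-\ell_D(\mu)}$ of $\widehat\Theta_\mu$ vanishes in that case, and so does the coefficient.

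Such $k$ are dense in $\mathcal K$, since no $\alpha^\vee(\rho_k)$ is constant along the diagonal. Given any $k_0\in\mathcal K$, choose polynomials dual to the finitely many functionals $\Phi^{k_0}_{\xi+\mu}$ involved. Evaluating on them expresses the coefficients as the solution of a linear system that is polynomial in $k$ and invertible at $k_0$. So the expansion extends regularly to $k_0$. Corollary 7.3 now gives the module structure, and (5.2) identifies it at $k=0$. This proves (1).

We have $f_\eta\Phi_\xi^k=(\widehat\Theta_\eta/R^\vee_\eta)(\rho_k+\xi)\,\Phi^k_{\xi+\eta}+\text{lower terms}$, and the leading coefficient is positive for $k\in\mathcal K$. Only finitely many labels lie below a given one, so (2) follows by induction.

By (4.1), a $(\deg p+1)$-fold commutator of $p$ with elements of $\mathcal A_0$ has negative degree. It lies in $\mathcal A$ and has support in $\Xi$. So it vanishes by Lemma 7.1(1) and (6.3). The invariants separate the points $\rho_k+\xi$, and (3) follows.

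The maps in (4) are composition with $T_{-\mathbf e_o}$ and with $\bigl(\prod_{\theta\in o}\theta^k\bigr)T_{\mathbf e_o}$, which lie in $\mathcal A$. The product vanishes at $\rho_k+\xi$ when $\xi-\xi_o\notin\widetilde\Gamma$. On the cosets $\pm\mathbf e_o+\Xi$ we have $\hat\delta\ge-|o|$, by (6.3). So all sufficiently long commutators with $\mathcal A_0$ vanish. ∎

### 9.2. The measure

Define an inner product on $E^\chi(k)$ by $\langle\Phi_\xi^k,\Phi^k_\zeta\rangle=\delta_{\xi\zeta}/d_k(\rho_k+\xi)$. The operators $\widehat L_{\varphi_\eta}$ are real combinations of the $\widehat M_{\eta'}$. So Corollary 7.3 gives
$$\langle fu,v\rangle=\langle u,f^*v\rangle\qquad(f\in E^0),$$
first when $\rho_k$ lies on no wall, and then on all of $\mathcal K$ by continuity. Let $\Omega$ be the operator of Theorem 9.1(3) with eigenvalues $\omega(\xi)=|\rho_k+\xi|^2$. It is symmetric and non-negative, and its order is at most $2$.

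**9.2. Lemma.** *Each $f\in E^0$ acts on $E^\chi(k)$ by a bounded operator.*

*Proof.* Let $\eta_1,\dots,\eta_r$ be non-zero generators of $\Gamma_0$, and put $f^\gamma=\prod f_{\eta_i}^{\gamma_i}$. We call $u=f^\gamma\Phi^k_b$, with $b\in\mathcal B_\chi$, a monomial of weight $\operatorname{wt}u=b+\sum\gamma_i\eta_i$. By triangularity, $\Omega u-\omega(\operatorname{wt}u)u$ is a combination of monomials of lower weight.

Since $\Omega$ has order $\le2$, the Leibniz rule gives
$$\Omega(f^\gamma\Phi_b^k)=\sum_{|\beta|\le2}\binom\gamma\beta\binom{2-|\gamma|}{2-|\beta|}\,f^{\gamma-\beta}\,\Omega(f^\beta\Phi_b^k).$$
The coefficients are those of Lagrange interpolation for quadratic polynomials in $\gamma$, and $\omega(\operatorname{wt}u)$ is such a polynomial. Hence
$$\Omega u=\omega(\operatorname{wt}u)\,u+\sum_i c_iu_i,\qquad\sum_i|c_i|\le C(1+|\gamma|)^2,$$
with monomials $u_i$ of lower weight. Pairing with $\Phi_\zeta^k$ gives
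$$|\omega(\operatorname{wt}u)-\omega(\zeta)|\;|\langle u,\Phi^k_\zeta\rangle|\le C(1+|\gamma|)^2\max_i|\langle u_i,\Phi^k_\zeta\rangle|.$$

The eigenvalue $\omega(\operatorname{wt}u)$ grows like $|\gamma|^2$. Let $\operatorname{ht}(u)\in\mathbb N$ be the value of $\lambda_{\operatorname{wt}u}$ on the sum of the positive coroots of $G$. Induction on this number gives $|\langle u,\Phi_\zeta^k\rangle|\le C_\zeta K^{\operatorname{ht}(u)}$, with $K$ independent of $\zeta$. Consequently $\langle(f^*f)^nv,v\rangle\le C_vK_f^{2n}$ for all $v$, with $K_f$ independent of $v$.

For a unit vector $v$, repeated use of the Cauchy–Schwarz inequality gives $\|fv\|^2\le\langle(f^*f)^nv,v\rangle^{1/n}$ whenever $n$ is a power of $2$. Thus $\|fv\|\le K_f$. ∎

The spectral theorem now provides a projection-valued measure $\mathsf E$ on the completion of $E^\chi(k)$. It has compact support in the set of *real points* of $\operatorname{Spec}E^0$, those $x$ with $f^*(x)=\overline{f(x)}$ for all $f$. The double coset space $H_c\backslash G_c/H_c$ is a compact subset of this set.

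For $f\in E^0$ let $(\nabla f,\nabla f)\in E^0$ be formed with the biinvariant metric of $G_c$, extended complex bilinearly. The next lemma is a variant of a theorem of Procesi and Schwarz [PS].

**9.3. Lemma.** *Let $x$ be a real point such that $(\nabla f,\nabla f)(x)\ge0$ whenever $f=f^*$. Then $x\in H_c\backslash G_c/H_c$.*

*Proof.* Write elements of $G$ as $u\exp(iv)$ with $u\in G_c$ and $v\in\operatorname{Lie}G_c$. The exhaustion function $|v|^2$ is a Kähler potential for the canonical symplectic form on $G\cong T^*G_c$ [Ha]. The moment map of $H_c\times H_c$ vanishes exactly where $v$ and $\operatorname{Ad}(u)v$ are orthogonal to $\mathfrak h$.

We use the Kempf–Ness theorem in the form given in [HH]. This zero set meets each fiber of $G\to\operatorname{Spec}E^0$ in exactly one $H_c\times H_c$-orbit. The $H\times H$-orbits through it are closed, and the stabilizers of its points are the complexifications of their compact stabilizers.

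Let $g=u\exp(iv)$ be such a point over $x$. Since $x$ is real, $u\exp(-iv)$ is another one, so some $h\in H_c\times H_c$ maps it to $g$. Let $\tau$ be the conjugation of $G$ with respect to $G_c$, followed by $h$. By uniqueness of the polar decomposition, $\tau$ fixes the curve $u\exp(itv)$, $t\in\mathbb R$, pointwise.

Let $w$ be the tangent vector of this curve at $g$. It is orthogonal to the closed orbit $HgH$ and fixed by the stabilizer of $g$. It thus defines an invariant section of the conormal bundle of the orbit. By reductivity this section lifts to some $f\in E^0$ with $\nabla f(g)=w$. Since $f^*=\overline{f\circ\tau}$ and $\tau$ fixes $w$, we may replace $f$ by $\frac12(f+f^*)$. Then $0\le(\nabla f,\nabla f)(x)=-|v|^2$, so $g\in G_c$. ∎

*Proof of Theorem 9.1(5).* Let $f=f^*$. The double commutator of the polynomial $(z,z)$ with $\widehat L_f$ lies in $\mathcal A_0$, by (4.1). By Corollary 7.3 it can be computed on $E^0$ at $k=0$. There $\Omega$ is minus the Laplacian of $G_c$ plus a constant. Hence $[[\Omega,f],f]=-2(\nabla f,\nabla f)$ on every $E^\chi(k)$. For a polynomial $F$ in one variable we obtain
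$$\Omega F(f)u=F(f)\,\Omega u+F'(f)[\Omega,f]u-F''(f)(\nabla f,\nabla f)u .$$

The inner product of this vector with $F(f)u$ is non-negative. Let $F$ run through the Taylor polynomials of $e^{itx}$. By Lemma 9.2 we may pass to the limit, and we find
$$\langle\Omega u,u\rangle+it\langle[\Omega,f]u,u\rangle+t^2\langle(\nabla f,\nabla f)u,u\rangle\ge0\qquad(t\in\mathbb R).$$
So $(\nabla f,\nabla f)$ acts as a non-negative operator, and it is non-negative on the support of $\mathsf E$. By Lemma 9.3 this support lies in $H_c\backslash G_c/H_c$. The measure with entries $\mathbf m^k_{b'b}=\langle\mathsf E\,\Phi^k_b,\Phi^k_{b'}\rangle$ has the required property. ∎

**9.4. Example.** Let $G=\mathrm{SL}(n)\times\mathrm{SL}(n)$, let $H$ be the diagonal, and take the types $S^m\mathbb C^n$, as in [KvPR]. By Pieri's rule, $V_\lambda\otimes V_\mu^*$ contains this type exactly when the weights can be normalized so that
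$$\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_n\ge\mu_n,\qquad|\lambda|-|\mu|=m.$$
The $\ell_D$ are the consecutive differences in this chain. Every simple root of $G$ moves two colors and is therefore a spherical root. So $W=S_n\times S_n$, all $n_D$ vanish, and $\Theta$ has two orbits.

Give both parameters the value $\kappa-\frac12$. This point lies in $\mathcal K$ for every $\kappa>0$. Put $u_i=\lambda_i-(2i-1)\kappa$ and $v_i=\mu_i-2i\kappa$. The functions $\theta^k$ are then $\kappa\pm(u_i-v_j)$. The generators of $\Gamma_0$ are minuscule, and the recurrence operators are
$$\sum_{|I|=|J|=r}\ \frac{\prod_{i\in I,\,j\notin J}(u_i-v_j+\kappa)\ \prod_{j\in J,\,i\notin I}(v_j-u_i+\kappa)}{\prod_{i\in I,\,i'\notin I}(u_i-u_{i'})\ \prod_{j\in J,\,j'\notin J}(v_j-v_{j'})}\ T_{I,J},\qquad1\le r<n,$$
where $T_{I,J}$ adds $1$ to $\lambda_i$ for $i\in I$ and to $\mu_j$ for $j\in J$.

Theorem 9.1 gives orthogonal polynomials in $n-1$ variables, with values in square matrices of size $\binom{m+n-1}{m}$. For $\kappa=\frac12$ they are those of [KvPR]. For $m=0$ only the terms with $I=J$ survive, with coefficient $\prod_{i\in I,\,j\notin I}(v_i-v_j+2\kappa)/(v_i-v_j)$. This is the Pieri formula for the Heckman–Opdam polynomials of type $A_{n-1}$ with multiplicity $2\kappa$.
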